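\documentclass[12pt]{amsart}
\usepackage{amssymb, amsfonts}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Emp}[Thm]{}
\newtheorem{Not}[Thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\B}[1]{\mathbb{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fq}{\B{F}_q}
\newcommand{\La}{\Lambda}
\newcommand{\Gm}{\Gamma}
\newcommand{\Dt}{\Delta}
\newcommand{\Si}{\Sigma}
\newcommand{\al}{\alpha}
\newcommand{\pp}{\boxtimes}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\sm}{\smallsetminus}
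\newcommand{\lra}{\longrightarrow}
\newcommand{\lla}{\longleftarrow}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ram}{\operatorname{ram}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[The Fujiwara--Varshavsky trace formula]
{A short proof of the Fujiwara--Varshavsky trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Varshavsky's generalization of Deligne's conjecture on the Lefschetz trace
formula, together with his explicit bound on the power of Frobenius. The local terms are
computed by pulling a cohomology class back to the hypersurface $g(x_2)=v\,g(x_1)$, where
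$g$ is an equation of the boundary. The proof needs no nearby cycles, no additivity of
traces, no alterations and no rigid geometry.
\end{abstract}
\maketitle

\section*{Introduction}

Let $X\overset{c_1}{\lla}C\overset{c_2}{\lra}X$ be a correspondence defined over $\fq$,
with $c_1$ proper and $c_2$ quasi-finite, and put $c_1^{(n)}:=\Fr^n\circ c_1$. For an
$l$-adic complex $\cF$ on $X$, a morphism $u:c_{2!}c_1^{(n)*}\cF\to\cF$ acts on
$R\Gm_c(X,\cF)$. Deligne's conjecture says that for large $n$ the twisted correspondence
has finitely many fixed points, and that the trace of this action is the sum of the traces
of $u$ on the stalks at these points.

Pink \cite{Pi} deduced the conjecture from resolution of singularities, and Fujiwara
\cite{Fu} established it by means of rigid geometry. Varshavsky \cite{Va1,Va2} then found
an algebraic proof, which gives an explicit bound for $n$ and requires $c_1$ to be proper
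only over an open set outside of which $\cF$ vanishes. His theorem is the subject of this
note.

Varshavsky's argument rests on four results: the compatibility of Lefschetz--Verdier trace
maps with proper push-forward, their compatibility with nearby cycles, their additivity
(proved with filtered derived categories), and Verdier's theorem \cite{Ve} on
specialization to the normal cone. Their proofs take up Sections 3--5 of \cite{Va2}. Lu and
Zheng \cite{LZ} have since derived the first two from the formalism of categorical traces.
The method of specialization is also the basis of the later computations of local terms in
\cite{Va3} and \cite{AY}.

The proof below uses none of the four results. We regard $u$ as a cohomology class on
$X\times X$ with coefficients in $\B{D}\cF\pp\cF$ and support on the correspondence. For
proper $X$, the global trace is the integral of the restriction of this class to the
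diagonal. Suppose that $\cF$ vanishes on a divisor $Z=\{g=0\}$. The diagonal lifts, by
$v=1$, to the scheme
\[
Y=\{(x_1,x_2,v)\in X\times X\times\B{A}^1\mid g(x_2)=v\,g(x_1)\}.
\]
If the correspondence is contracting near $Z$, then by Nakayama's lemma its preimage in
$Y$ is the disjoint union of two closed sets, one contained in $E=\{g(x_1)=0\}$ and one
disjoint from $E$. So the contribution of $Z$ to the trace comes from the group
$H^0_E(Y,\B{D}\cF\pp\cF)$. We show that this group is zero (Proposition \ref{P:van}), by a
reduction to the case $g=x^b$ on $\B{A}^1$ and an explicit homotopy.

Two features make this short. The vanishing concerns a group and not a trace, so its proof
does not have to keep track of $u$. It also holds for $\cA\pp\cB$ with $\cA$ unrelated to
$\cB$, so at an isolated fixed point one exact sequence does the job of the additivity
theorem.

Several ideas are borrowed. The scheme $Y$ is essentially a chart of the blow-up of
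$Z\times Z$. Separating a correspondence from the diagonal by such a blow-up is Pink's idea
\cite{Pi}; it was developed by Kato--Saito \cite[\S2]{KS} and Abbes--Saito
\cite[\S2.2]{AS} for a normal crossing boundary and constant or tame coefficients. What is
added here is a vanishing statement valid for arbitrary singularities and ramification. It
takes the place of Verdier's theorem, and its proof combines a d\'evissage by finite
covers, as in \cite{Ve}, with Deligne's induction from \cite[Th.\ finitude]{De} and a
standard contracting homotopy (compare \cite[\S3]{Va3}). The notion of a contracting
correspondence and the elementary geometry around it (Lemmas \ref{L:nak}, \ref{L:twist} and
\ref{L:comp}) are, up to small changes, due to Varshavsky \cite{Va1,Va2,Va3}. We include
the proofs.

\section*{Notation and conventions}

Schemes are separated and of finite type over an algebraically closed field $k$, which is
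$\ov{\B{F}}_q$ whenever Frobenius appears. The prime $l$ is invertible in $k$. The
coefficient ring $\La$ is a finite commutative ring killed by a power of $l$, or a finite
extension of $\B{Z}_l$ or of $\B{Q}_l$. We write $D^b_c(X,\La)$ for the bounded
constructible derived category and $D^b_{ctf}(X,\La)$ for its subcategory of objects of
finite tor-dimension. All functors are derived, $K_X$ is the dualizing complex, and $\B{D}$
is Verdier duality.

A closed subset $T\subset X$ carries its reduced structure, and $\La_T$ is its constant
sheaf extended by zero. Thus $H^0_T(X,\cH)=\Hom(\La_T,\cH)$. We denote by $p_1,p_2$ the
projections of $X\times X$, by $\Dt$ the diagonal, and, for a closed point $x\in X$, by
$\iota_x:X\to X\times X$ the map $x'\mapsto(x',x)$.

We use the basic theorems of \'etale cohomology freely: proper base change, the projection
and K\"unneth formulas, passage to the limit and topological invariance \cite{SGA4}, and
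constructibility of the six operations \cite[Th.\ finitude]{De}. We also use the following
three classical facts, in which $\La$ is finite and $\cF\in D^b_{ctf}(X,\La)$.

\smallskip
(F1) {\em Homotopy invariance} \cite[XV]{SGA4}. For $\pr:\B{A}^1\times X\to X$ and
$\cH\in D^b_c(X,\La)$, the map $\cH\to\pr_*\pr^*\cH$ is an isomorphism. Hence $\pr^*$
identifies $H^i_T(X,\cH)$ with $H^i_{\B{A}^1\times T}(\B{A}^1\times X,\pr^*\cH)$.

\smallskip
(F2) {\em Duality} \cite[XVIII]{SGA4}. Let $X$ be proper, and let
\[
\tau:R\Gm(X,\B{D}\cF\otimes\cF)\to R\Gm(X,K_X)\to\La
\]
be evaluation followed by integration. For a closed $T\subset X$, the cup product followed
by $\tau$ is a perfect pairing between the perfect complexes $R\Gm_T(X,\B{D}\cF)$ and
$R\Gm(T,\cF)$.

\smallskip
(F3) {\em K\"unneth formula for $R\mathcal{H}om$} \cite[(3.1.1)]{Il}. For proper $X$, the
map
\[
\varepsilon:p_{2!}(p_1^*\cF\otimes(\B{D}\cF\pp\cF))=
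R\Gm(X,\cF\otimes\B{D}\cF)\otimes\cF\xrightarrow{\tau\otimes\Id}\cF
\]
is adjoint to an isomorphism $\B{D}\cF\pp\cF\to R\mathcal{H}om(p_1^*\cF,p_2^!\cF)$.

\section{Statement of the result}

\subsection{Correspondences}

\begin{Def}
A {\em correspondence} is a morphism $c=(c_1,c_2):C\to X\times X$. Its scheme of fixed
points is $\Fix(c):=c^{-1}(\Dt(X))$. A {\em $c$-morphism} is a map
$u:c_{2!}c_1^*\cF\to\cF$ with $\cF\in D^b_{ctf}(X,\La)$. If $c$ is defined over $\fq$, we
put $c^{(n)}:=(c_1^{(n)},c_2)$, where $c_1^{(n)}:=\Fr_X^n\circ c_1=c_1\circ\Fr_C^n$ and
$\Fr$ is the geometric Frobenius over $\fq$.
\end{Def}

\begin{Emp}\label{E:action}
{\bf Action on cohomology and on stalks.} Let $u$ be a $c$-morphism.

a) Suppose that $\cF$ vanishes outside an open set $U$ over which $c_1$ is proper. We
define the endomorphism $R\Gm_c(u)$ of $R\Gm_c(X,\cF)=R\Gm_c(U,\cF)$ as the composition
\[
R\Gm_c(U,\cF)\overset{c_1^*}{\lra}R\Gm_c(c_1^{-1}(U),c_1^*\cF)=
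R\Gm_c(X,c_{2!}c_1^*\cF)\overset{u}{\lra}R\Gm_c(X,\cF).
\]
It does not depend on the choice of $U$.

b) Let $x\in X$ be a closed point, and let $y\in c^{-1}(x,x)$ be isolated in
$c_2^{-1}(x)$. Then $(c_1^*\cF)_y=\cF_x$ is a direct summand of
$(c_{2!}c_1^*\cF)_x=R\Gm_c(c_2^{-1}(x),c_1^*\cF)$. Restricting $u$ to it, we get
$u_y\in\End(\cF_x)$.
\end{Emp}

\begin{Def}\label{D:inv}
A closed subset $Z\subset X$ is {\em locally $c$-invariant} if $X$ is covered by open sets
$V$ such that $c^{-1}(V\times V)$ does not meet $c_2^{-1}(Z)\sm c_1^{-1}(Z)$. If $c$, $Z$
and the sets $V$ are defined over $\fq$, we say that $Z$ is {\em locally $c$-invariant over
$\fq$}. In that case the same sets $V$ show that $Z$ is locally $c^{(n)}$-invariant for all
$n$.
\end{Def}

\subsection{The trace formula}

\begin{Not}
Let $f:Y\to X$ be a morphism, $Z\subset X$ a closed subset, and $\cI$ the ideal of the
scheme $f^{-1}(Z)$. Then $\ram(f,Z)$ is the least $r\geq1$ with
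$(\sqrt{\cI})^r\subset\cI$. For quasi-finite $f$, we let $\ram(f)$ be the largest of the
numbers $\ram(f,x)$, for closed points $x\in X$.
\end{Not}

\begin{Thm}\label{T:main}
Suppose that the correspondence $c:C\to X\times X$ is defined over $\fq$.

a) If $c_2$ is quasi-finite and $q^n>\ram(c_2)$, then $\Fix(c^{(n)})$ is finite.

b) Let $U\subset X$ be an open set defined over $\fq$, over which $c_1$ is proper and $c_2$
is quasi-finite. Assume that $X\sm U$ is locally $c$-invariant over $\fq$. Then there is an
integer $d\geq\ram(c_2|_{c_2^{-1}(U)})$ such that
\begin{equation}\label{Eq:main}
\Tr(R\Gm_c(u))=\sum_{y\in\Fix(c^{(n)})\cap c_2^{-1}(U)}\Tr(u_y)
\end{equation}
for all $n$ with $q^n>d$, all $\cF\in D^b_{ctf}(X,\La)$ vanishing on $X\sm U$, and all
$c^{(n)}$-morphisms $u:c_{2!}c_1^{(n)*}\cF\to\cF$.

c) If $X$ and $C$ are proper, then in b) one can take
\[
d=\max\{\ram(c_2|_{c_2^{-1}(U)}),\ \ram(c_2,X\sm U)\}.
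\]

d) If the assumption on $X\sm U$ is dropped, then b) and c) remain true for those $n$ for
which $X\sm U$ is locally $c^{(n)}$-invariant.
\end{Thm}

\begin{Rem}
Parts a)--c) are the main theorem of \cite{Va1}. By Definition \ref{D:inv}, part d)
contains b) and c), and it is d) that we shall prove.

The field of definition of the sets $V$ is not specified in \cite{Va1}. If they are only
defined over $\B{F}_{q^r}$, then d) applies to all multiples $n$ of $r$, but
\eqref{Eq:main} can fail for arbitrarily large other $n$. So the hypothesis of b) has to be
read over $\fq$.

Here is an example. Let $X=C=X_1\sqcup X_2$ come from the $\fq$-scheme
$\B{P}^1\times\Spec\B{F}_{q^2}$, let $U=X\sm\{\infty_1,\infty_2\}$, and let $\cF$ be the
constant sheaf $\La$ on $U$ extended by zero. Take $c_1=\Id$, and let $c_2$ map $X_i$ to
$\infty_{3-i}$. The sets $V=X_i$ satisfy the condition of Definition \ref{D:inv}. For odd
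$n$, a $c^{(n)}$-morphism is a pair of maps
$\La[-2]\cong R\Gm(X_i,\cF)\to R\Gm_{\infty_i}(X_i,\cF)$. As
$H^2_{\infty_i}(X_i,\cF)\to H^2(X_i,\cF)$ is bijective, the left side of \eqref{Eq:main}
can be any element of $\La$, while the sum on the right is empty.
\end{Rem}

\section{Proof of the trace formula}

It is enough to treat finite $\La$, since our $d$ will not depend on $\La$. Indeed, if
$\La$ is finite over $\B{Z}_l$, both sides of \eqref{Eq:main} commute with reduction modulo
$l^m$ for all $m$. If $\La$ is finite over $\B{Q}_l$, then $\cF$ has an integral model
extended by zero from $U$, and a nonzero multiple of $u$ is defined on this model.
{\em From now on $\La$ is finite.}

\subsection{The class of a $c$-morphism}

\begin{Not}
Let $T,Z\subset X$ be closed. We say that $Z$ {\em splits} $T$ if $T\cap Z$ is open in $T$.
Then $H^0_T=H^0_{T\cap Z}\oplus H^0_{T\sm Z}$, and the first projection gives a map
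\[
\loc_Z:H^0_T(X,\cH)\to H^0_{T\cap Z}(X,\cH)\to H^0_Z(X,\cH).
\]
It is functorial in $\cH$ and compatible with enlarging $T$ to another set split by $Z$.
For any morphism $\pi:Y\to X$ we have $\pi^*\circ\loc_Z=\loc_{\pi^{-1}(Z)}\circ\pi^*$.

For a closed point $x$ and $\cA,\cB\in D^b_{ctf}(X,\La)$, we denote the cup product by
\[
m_x:H^0_x(X,\cA\otimes\cB_x)=H^0(R\Gm_x(X,\cA)\otimes\cB_x)\to H^0_x(X,\cA\otimes\cB).
\]
It is functorial in $\cB$, and it is the identity if $\cB$ is a constant complex.
\end{Not}

\begin{Emp}\label{E:class}
{\bf Construction.} Let $X$ and $C$ be proper, put $\Si:=c(C)$, and let $u$ be a
$c$-morphism. The map $\La_\Si\to c_*\La$ gives a morphism
\[
u':p_{2!}(p_1^*\cF\otimes\La_\Si)\to p_{2!}(p_1^*\cF\otimes c_*\La)=c_{2!}c_1^*\cF
\overset{u}{\lra}\cF.
\]
By (F3) there is a unique map $[u]:\La_\Si\to\B{D}\cF\pp\cF$, that is, a unique class
$[u]\in H^0_\Si(X\times X,\B{D}\cF\pp\cF)$, such that
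\begin{equation}\label{Eq:class}
u'=\varepsilon\circ p_{2!}(\Id\otimes[u]).
\end{equation}
\end{Emp}

Taking global sections and stalks in \eqref{Eq:class}, we express both sides of the trace
formula through $[u]$. Part a) below is the simplest form of the Lefschetz--Verdier
formula.

\begin{Lem}\label{L:traces}
a) We have $\Tr(R\Gm_c(u))=\tau(\Dt^*[u])$.

b) Let $x$ be a closed point with $(x,x)\in\Si$, and suppose that all points of
$c^{-1}(x,x)$ are isolated in $c_2^{-1}(x)$. Then $x$ splits $\iota_x^{-1}(\Si)$, and
\[
\sum_{y\in c^{-1}(x,x)}\Tr(u_y)=\tau\bigl(m_x\loc_x(\iota_x^*[u])\bigr).
\]
\end{Lem}

\begin{proof}
Recall that for a perfect complex $M$ with dual $M^\vee$, an element
$\theta\in H^0(M^\vee\otimes M)$ corresponds to the endomorphism
$M\xrightarrow{\Id\otimes\theta}M\otimes M^\vee\otimes M\to M$, and that the trace of this
endomorphism is the image of $\theta$ under the pairing.

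a) Take $M=R\Gm(X,\cF)$, so that $M^\vee=R\Gm(X,\B{D}\cF)$ by (F2). Forgetting the support
and using the K\"unneth formula, we get from $[u]$ an element
$\theta\in H^0(M^\vee\otimes M)$. Apply $R\Gm(X,\cdot)$ to \eqref{Eq:class} and compose
with $p_1^*:M\to R\Gm(\Si,p_1^*\cF)$. The left side becomes $R\Gm_c(u)$. By the definition
of $\varepsilon$, the right side becomes the endomorphism corresponding to $\theta$. Since
$\Dt^*$ is the cup product on $M^\vee\otimes M$, the pairing sends $\theta$ to
$\tau(\Dt^*[u])$.

b) Put $\Si_x:=\iota_x^{-1}(\Si)$. The set $\Si_x\sm x$ is the image under $c_1$ of the
closed set $c_2^{-1}(x)\sm c^{-1}(x,x)$, so it is closed. Take $M=\cF_x$, so that
$M^\vee=R\Gm_x(X,\B{D}\cF)$ by (F2), and put
$\theta:=\loc_x(\iota_x^*[u])\in H^0(M^\vee\otimes M)$. By proper base change, the stalk of
\eqref{Eq:class} at $x$ says that $u'_x$ is the composition
\[
R\Gm(X,\cF\otimes\La_{\Si_x})\xrightarrow{\Id\otimes\iota_x^*[u]}
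R\Gm(X,\cF\otimes\B{D}\cF)\otimes M\xrightarrow{\tau\otimes\Id}M.
\]
Restrict to the summand $R\Gm(X,\cF\otimes\La_x)=M$ of the source. Then $u'_x$ becomes
$\sum_y u_y$, and the composition becomes the endomorphism corresponding to $\theta$. The
pairing sends $\theta$ to $\tau(m_x\theta)$.
\end{proof}

\subsection{Locally contracting correspondences}

Fix a closed subset $Z\subset X$. On any scheme over $X\times X$, we denote by $\cI_1$ and
$\cI_2$ the ideals of the schematic preimages of $Z\times X$ and $X\times Z$.

\begin{Def}
An open set $V\subset X$ is {\em good} (for $c$ and $Z$) if $\cI_1^m\subset\cI_2^{m+1}$ on
$c^{-1}(V\times V)$ for some $m\geq1$. For instance, $X\sm Z$ is good. We call $c$
{\em locally contracting near $Z$} if the good sets cover $X$.
\end{Def}

\begin{Lem}\label{L:nak}
Let $\pi:Y\to X\times X$ be a morphism whose image is covered by the sets $V\times V$ with
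$V$ good, and suppose that $\cI_2\subset\cI_1$ on $Y$. Put $E:=\pi^{-1}(Z\times X)$. Then
the preimage of $E$ is an open subset of $C\times_{X\times X}Y$. If the morphism $c$ is
proper, then $E$ splits $\pi^{-1}(c(C))$.
\end{Lem}

\begin{proof}
In the local ring of $C\times_{X\times X}Y$ at a point over $E$, the ideal $\cI_1$ is
proper and $\cI_1^m\subset\cI_2^{m+1}\subset\cI_1^{m+1}$. So $\cI_1^m=0$ near this point by
Nakayama's lemma, which is the first claim. The complement of the preimage of $E$ is
therefore closed, and its image in $Y$ is $\pi^{-1}(c(C))\sm E$. This gives the second
claim.
\end{proof}

If $c$ is locally contracting near $Z$, the lemma applies to $\pi=\Dt$. If $Z$ is a point
$x$, it also applies to the restriction of $\iota_x$ to a good neighborhood of $x$. So the
following statement makes sense. We prove it in Section \ref{S:local}.

\begin{Thm}\label{T:local}
Let $c:C\to X\times X$ be a proper morphism which is locally contracting near $Z$. Let
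$\Si=c(C)$, $\cA,\cB\in D^b_{ctf}(X,\La)$ and $\al\in H^0_\Si(X\times X,\cA\pp\cB)$.

a) If $\cB|_Z=0$, then $\loc_Z(\Dt^*\al)=0$.

b) If $Z$ is a closed point $x$, then $\loc_x(\Dt^*\al)=m_x\loc_x(\iota_x^*\al)$.
\end{Thm}

Frobenius enters through the next lemma.

\begin{Lem}\label{L:twist}
Let $c$ be defined over $\fq$.

a) If a closed set $Z$, not necessarily defined over $\fq$, is locally $c^{(n)}$-invariant
and $q^n>\ram(c_2,Z)$, then $c^{(n)}$ is locally contracting near $Z$.

b) If $c_2$ is quasi-finite and $q^n>\ram(c_2)$, then $c^{(n)}$ is locally contracting near
each closed point $x\in X$.
\end{Lem}

\begin{proof}
a) Let $V$ be as in Definition \ref{D:inv} for $c^{(n)}$, so that
$\sqrt{\cI_1}\subset\sqrt{\cI_2}$ on $(c^{(n)})^{-1}(V\times V)$. The pullback of a
function by $\Fr^n$ is locally a $q^n$-th power. Hence $\cI_1$ is locally generated by
$q^n$-th powers, and $\cI_1\subset(\sqrt{\cI_1})^{q^n}\subset(\sqrt{\cI_2})^{q^n}$. With
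$r=\ram(c_2,Z)$ we get $\cI_1^r\subset\cI_2^{q^n}\subset\cI_2^{r+1}$.

b) The open sets $X\sm x$ and $X\sm\bigl(c_1^{(n)}(c_2^{-1}(x))\sm x\bigr)$ show that $x$
is locally $c^{(n)}$-invariant, so a) applies.
\end{proof}

\subsection{Compactification}

\begin{Lem}\label{L:comp}
Let $c$ and an open set $U\subset X$ be defined over $\fq$, and suppose that $c_1$ factors
through a proper map $C\to U$. Then there are proper schemes $\ov{X}$ and $\ov{C}$
containing $X$ and $C$ as open subschemes, and an extension
$\ov{c}:\ov{C}\to\ov{X}\times\ov{X}$ of $c$, all defined over $\fq$, such that:

(i) $\ov{c}_1^{-1}(U)=C$;

(ii) for every $n$, if $X\sm U$ is locally $c^{(n)}$-invariant, then $\ov{X}\sm U$ is
locally $\ov{c}^{(n)}$-invariant.
\end{Lem}

\begin{proof}
An irreducible set $S\subset C$ misses $c^{-1}(V\times V)$ if and only if the open set $V$
misses $c_1(S)$ or $c_2(S)$. This gives a criterion, valid for any correspondence: $Z$ is
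locally $c$-invariant if and only if $c_1(S)$ and $c_2(S)$ have disjoint closures for each
irreducible component $S$ of $c_2^{-1}(Z)\sm c_1^{-1}(Z)$.

Put $B:=c_2^{-1}(X\sm U)$. Let $\cS$ be the finite collection of the closures in $X$ of the
sets $c_1(S)$ and $c_2(S)$, where $S$ runs over the components of $B$. Choose a
compactification of $X$ over $\fq$ (Nagata), and for $A\in\cS$ let $\cJ_A$ be the ideal of
the closure of $A$ in it. The product of the ideals $\cJ_A+\cJ_{A'}$, over all pairs of
disjoint $A,A'\in\cS$, is Galois invariant and trivial on $X$. Let $\ov{X}$ be its blow-up.
On $\ov{X}$ each of these ideals $\cJ_A+\cJ_{A'}$ becomes invertible, so near any point it
is generated by $\cJ_A$ or by $\cJ_{A'}$. As it is trivial on $X$, a neighborhood of the
point misses $A$ or $A'$. Thus disjoint members of $\cS$ have disjoint closures in
$\ov{X}$.

Let $\ov{C}$ be the schematic closure of $C$ in $C'\times\ov{X}\times\ov{X}$, where $C'$ is
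a compactification of $C$ over $\fq$. The dense open embedding $C\hra\ov{c}_1^{-1}(U)$ is
proper, which gives (i). By (i), the set to which the criterion refers is $B$, both for
$(c^{(n)},X\sm U)$ and for $(\ov{c}^{(n)},\ov{X}\sm U)$. Since $\Fr_C$ permutes the
components $S$ of $B$, the closure in $X$ of $c_1^{(n)}(S)=c_1(\Fr_C^n(S))$ belongs to
$\cS$. This gives (ii).
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

\begin{Emp}\label{E:finite}
{\bf Finiteness.} By Lemma \ref{L:twist} b) and Lemma \ref{L:nak} with $\pi=\Dt$, the
finite set $\Fix(c^{(n)})\cap c_2^{-1}(x)$ is open in $\Fix(c^{(n)})$ for each closed point
$x$. So all closed points of $\Fix(c^{(n)})$ are isolated, which proves a).
\end{Emp}

\begin{Emp}\label{E:proper}
{\bf The proper case.} Let $X$ and $C$ be proper, put $Z:=X\sm U$, and let
$c_U:c^{-1}(U\times U)\to U\times U$ be the restriction of $c$. We prove \eqref{Eq:main}
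assuming only that $Z$ is locally $c^{(n)}$-invariant, that $(c_U)_2$ is quasi-finite, and
that
\[
q^n>\max\{\ram((c_U)_2),\ \ram(c_2,Z)\}.
\]
This implies c) and its variant in d), because $\ram((c_U)_2)\leq\ram(c_2|_{c_2^{-1}(U)})$.

By Lemma \ref{L:twist}, applied to $c$ and to $c_U$, the correspondence $c^{(n)}$ is
locally contracting near $Z$ and near each closed point of $U$. The class $\Dt^*[u]$ is
supported on $T:=c_2(\Fix(c^{(n)}))$, and $T\cap U$ is finite by \ref{E:finite} for $c_U$.
So Lemma \ref{L:traces} a) gives
\[
\Tr(R\Gm_c(u))=\tau(\loc_Z\Dt^*[u])+\sum_{x\in T\cap U}\tau(\loc_x\Dt^*[u]).
\]
The first term is zero by Theorem \ref{T:local} a). By Theorem \ref{T:local} b) and Lemma
\ref{L:traces} b), the term at $x$ is the sum of $\Tr(u_y)$ over the fixed points $y$ above
$x$. This is \eqref{Eq:main}.
\end{Emp}

\begin{Emp}
{\bf The general case.} Put $d_0:=\ram(c_2|_{c_2^{-1}(U)})$. Since $c_1^{(n)*}\cF$ vanishes
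outside $c_1^{-1}(U)$, we can replace $C$ by $c_1^{-1}(U)$ without changing either side of
\eqref{Eq:main}. Take $\ov{c}$ as in Lemma \ref{L:comp}, let $j:X\hra\ov{X}$ be the
inclusion, and put $d:=\max\{d_0,\ram(\ov{c}_2,\ov{X}\sm U)\}$.

By (i), the complex $\ov{c}_1^{(n)*}j_!\cF$ is the extension by zero of $c_1^{(n)*}\cF$.
Hence $\ov{c}_{2!}\ov{c}_1^{(n)*}j_!\cF=j_!c_{2!}c_1^{(n)*}\cF$, and $\ov{u}:=j_!(u)$ is a
$\ov{c}^{(n)}$-morphism. The compositions in \ref{E:action} a) for $u$ and for $\ov{u}$ are
the same. Also $\ov{c}_U=c_U$, so the fixed points $y$ over $U$ are the same, and
$\ov{u}_y=u_y$. If $q^n>d$ and $X\sm U$ is locally $c^{(n)}$-invariant, then by (ii) we can
apply \ref{E:proper} to $\ov{u}$. This proves b) and d).\qed
\end{Emp}

\section{Restriction to the diagonal}\label{S:local}

It remains to prove Theorem \ref{T:local}. We start with a statement in which no
correspondence appears.

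\subsection{A vanishing result}

\begin{Prop}\label{P:van}
Let $f:S\to\B{A}^1$ and $g:X\to\B{A}^1$ be morphisms, and put
\[
Y:=\{(s,x,v)\in S\times X\times\B{A}^1\mid g(x)=vf(s)\},\qquad E:=\{f(s)=0\}\subset Y.
\]
Let $\cA\in D^b_{ctf}(S,\La)$, let $\cB\in D^b_c(X,\La)$ vanish on $g^{-1}(0)$, and let
$\cH$ be the pullback of $\cA\pp\cB$ to $Y$. Then $R\Gm_E(Y,\cH)=0$.
\end{Prop}

\begin{proof}
Let $i:E\hra Y$ be the inclusion and $p:E\to X$ the projection. Put
\[
\Phi_g(\cB):=p_*i^!\cH\in D^b_c(X,\La).
\]
This complex is supported on $g^{-1}(0)$, and $R\Gm(X,\Phi_g(\cB))=R\Gm_E(Y,\cH)$. We shall
show that $\Phi_g(\cB)=0$. The triangulated functor $\Phi_g$ has three formal properties.

\smallskip
(1) It commutes with \'etale pullback on $X$. It does not change when $g$ is multiplied by
a unit, as one sees by multiplying $v$ by the same unit.

(2) If $h:X'\to X$ is proper, then $\Phi_g(h_*\cB')=h_*\Phi_{g\circ h}(\cB')$. Indeed, the
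scheme attached to $g\circ h$ is $Y\times_XX'$. By proper base change and the projection
formula, the push-forward of $\cA\pp\cB'$ from it to $Y$ is $\cA\pp h_*\cB'$, and $i^!$
commutes with this push-forward.

(3) There is an integer $a$, depending only on $\cA$, such that $\Phi_g(\cB)\in D^{\geq a}$
whenever $\cB$ is a sheaf. Indeed, $\cA$ has finite tor-dimension, and $i^!$ and $p_*$ are
left exact.

\smallskip
{\bf Step 1.} {\em Let $X=\B{A}^1$ and $g=x^b$ with $b\geq1$, and let $\cB$ be a constant
sheaf $M$ on $\{x\neq0\}$ extended by zero.} Consider the map
\[
\mu:\B{A}^1\times Y\to Y,\qquad\mu(\lambda,s,x,v)=(s,\lambda x,\lambda^bv).
\]
It satisfies $\mu^{-1}(E)=\B{A}^1\times E$. The complexes $\mu^*\cH$ and $\pr^*\cH$ are the
extensions by zero of the pullback of $\cA\otimes M$ from $\{\lambda x\neq0\}$ and from
$\{x\neq0\}$, respectively. So there is a natural map $\mu^*\cH\to\pr^*\cH$, which is the
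identity at $\lambda=1$ and zero at $\lambda=0$. For $\xi\in H^*_E(Y,\cH)$, the image of
$\mu^*\xi$ in $H^*_{\B{A}^1\times E}(\B{A}^1\times Y,\pr^*\cH)$ therefore restricts to
$\xi$ at $\lambda=1$ and to $0$ at $\lambda=0$. By (F1) the two restrictions are equal, so
$\xi=0$. As $\Phi_g(\cB)$ is supported at one point, it vanishes.

\smallskip
{\bf Step 2.} {\em Let $X$ be an open neighborhood of $0$ in $\B{A}^1$, and let $g$ be the
inclusion.} By truncation and by (1), we may assume that $\cB$ is a sheaf which is locally
constant on $X\sm0$. Let $h:X'\to X$ be the normalization of $X$ in a connected finite
\'etale cover of $X\sm0$ trivializing $\cB$. Near a point of the smooth curve $X'$ above
$0$, a uniformizer $x$ is an \'etale map to $\B{A}^1$, and $g\circ h$ is a unit times a
power of $x$. So $\Phi_{g\circ h}(h^*\cB)=0$ by (1) and Step 1, and $\Phi_g(h_*h^*\cB)=0$
by (2).

The map $\cB\to h_*h^*\cB$ is injective. Its cokernel $\cB_1$ is again zero at $0$ and
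locally constant elsewhere, and $\Phi_g(\cB)\cong\Phi_g(\cB_1)[-1]$. Repeating this and
using (3), we find that $\Phi_g(\cB)\in D^{\geq a+N}$ for all $N$. Hence $\Phi_g(\cB)=0$.

\smallskip
{\bf Step 3.} {\em The general case.} We use induction on $\dim X$, for all algebraically
closed fields $k$ and all $(S,f,\cA)$ at once. By (1) we may assume that $X$ is closed in
$\B{A}^N$. Replacing $X$ by the closure of the graph of $g$ in $\B{P}^N\times\B{A}^1$, and
$\cB$ by its extension by zero, we may assume instead that $g$ is proper.

Let $z\in X$ be a non-closed point (there is none if $\dim X=0$). Choose an open
neighborhood $V$ of $z$ and a map $t:V\to\B{A}^1$ sending $z$ to the generic point. Let
$k'$ be an algebraic closure of $k(t)$, and put $V':=V\times_{\B{A}^1}\Spec k'$. This is a
scheme of finite type over $k'$, of dimension less than $\dim X$, whose image in $X$
contains $z$. The map $\Spec k'\to\B{A}^1$ is a limit of affine \'etale maps, up to a purely
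inseparable extension, so base change along it commutes with $i^!$ and $p_*$. Since
$S\times_kV'=S_{k'}\times_{k'}V'$, the pullback of $\Phi_g(\cB)$ to $V'$ is the complex
$\Phi_g(\cB|_{V'})$ formed over $k'$. By induction it is zero.

Thus the constructible complex $\Phi_g(\cB)$ vanishes at all non-closed points, so its
support is finite. On the other hand, $g_*\cB$ vanishes at $0$ by proper base change, so
$g_*\Phi_g(\cB)=\Phi_{\Id}(g_*\cB)=0$ by (2) and Step 2. A complex with finite support and
zero push-forward is zero.
\end{proof}

\subsection{Proof of Theorem \ref{T:local}}

\begin{Emp}
{\bf Proof of a).} Let $\rho:\wt{X}\to X$ be the blow-up of $Z$. The Cartier divisor
$\wt{Z}:=\rho^{-1}(Z)$ is the zero scheme of a section $g$ of a line bundle $L$. The
complex $\cA\otimes\cB$ vanishes on $Z$, and $\rho$ is proper and is an isomorphism over
$X\sm Z$. By proper base change, $\cA\otimes\cB=\rho_*\rho^*(\cA\otimes\cB)$. So $\rho^*$
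is injective on $H^0_Z(X,\cA\otimes\cB)$, and it suffices to show that
$\rho^*\loc_Z(\Dt^*\al)=0$ in $H^0_{\wt{Z}}(\wt{X},\rho^*(\cA\otimes\cB))$.

Cover $\wt{X}$ by finitely many open sets $V_i$, each of which trivializes $L$ and maps
into a good subset of $X$. Let $Y$ be the scheme of triples $(x_1,x_2,v)$, where
$(x_1,x_2)\in\bigcup_iV_i\times V_i$ and $v:L_{x_1}\to L_{x_2}$ is a linear map with
$g(x_2)=v(g(x_1))$. It is a closed subscheme of a line bundle over
$\bigcup_iV_i\times V_i$. Define $\pi:Y\to X\times X$ and $\delta:\wt{X}\to Y$ by
\[
\pi(x_1,x_2,v)=(\rho(x_1),\rho(x_2)),\qquad\delta(x)=(x,x,\Id),
\]
and put $E:=\pi^{-1}(Z\times X)=\{g(x_1)=0\}$. Then $\pi\circ\delta=\Dt\circ\rho$ and
$\delta^{-1}(E)=\wt{Z}$. We have $\cI_2\subset\cI_1$ on $Y$, so $E$ splits $\pi^{-1}(\Si)$
by Lemma \ref{L:nak}. Therefore
\[
\rho^*\loc_Z(\Dt^*\al)=\loc_{\wt{Z}}(\delta^*\pi^*\al)=\delta^*\loc_E(\pi^*\al).
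\]

The class $\loc_E(\pi^*\al)$ lies in $H^0_E(Y,\pi^*(\cA\pp\cB))$, and this group is zero.
Indeed, an intersection of some of the sets $V_i\times V_i$ has the form $V\times V$, with
$L$ trivial on $V$. Over it, $Y$ is the scheme of Proposition \ref{P:van}, with both
factors equal to $V$ and $f=g$. So the cohomology with support in $E$ vanishes in all
degrees over each such intersection, and hence on $Y$, by the spectral sequence of the
covering.\qed
\end{Emp}

\begin{Emp}
{\bf Proof of b).} By excision, we may replace $X$ by an \'etale neighborhood $X'$ of $x$
having a single point above $x$, and $c$ and $\al$ by their pullbacks to $X'\times X'$. So
we may assume that $X$ itself is good. Since $M:=\cB_x$ is perfect, the stalk of
$M^\vee\otimes\cB$ at $x$ is $R\Hom(M,M)$. So we may also assume that there is a map
$e:M_X\to\cB$ from the constant complex whose stalk at $x$ is the identity. By
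functoriality, $m_x$ is then the map induced by $\Id\otimes e$.

Next replace $C$ by $C\sqcup(\{x\}\times X)$. The set $X$ remains good, because $\cI_1=0$
on the new component. Now $\Si$ contains $\{x\}\times X$, and the inclusion
$\cI_1^m\subset\cI_2^{m+1}$ shows that $\iota_x^{-1}(\Si)=\{x\}$. Put
\begin{align*}
\theta&:=\iota_x^*\al\in H^0_x(X,\cA\otimes M),\\
\al'&:=(\Id\pp e)(p_1^*\theta)\in H^0_{\{x\}\times X}(X\times X,\cA\pp\cB).
\end{align*}
As $p_1\circ\iota_x=p_1\circ\Dt=\Id$, we have $\iota_x^*\al'=\theta$ and
$\Dt^*\al'=m_x\theta$.

Let $j:X\sm x\hra X$ be the inclusion. By the exact sequence
\[
H^0_\Si(X\times X,\cA\pp j_!j^*\cB)\to H^0_\Si(X\times X,\cA\pp\cB)
\overset{\iota_x^*}{\lra}H^0_x(X,\cA\otimes M),
\]
the difference $\al-\al'$ comes from a class with coefficients in $\cA\pp j_!j^*\cB$. Part
a) applies to that class, so $\loc_x\Dt^*(\al-\al')=0$. Hence
$\loc_x(\Dt^*\al)=m_x\theta$, as required.\qed
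\end{Emp}

\end{document}
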